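\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,a4wide}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\de}{\operatorname{de}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}

\title{Treedepth and the inference of common ancestors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A joint distribution can force many of its variables to have a common ancestor in every Bayesian net that contains them. We determine how many, in the worst case, when the marginal independences are prescribed by a graph $G$: the answer is the treedepth of $G$. The worst case is attained by measurements on entangled pairs placed on the edges of $G$. In particular, pairwise entanglement among $n$ parties can force a classical common ancestor of all $n$. More generally, we characterize the patterns of common ancestors that suffice to explain all distributions of a given quantum network. The extremal distribution has the same entropies as one generated by classical pairwise sources, so entropies cannot even approximate the number of variables that must share an ancestor.\\
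The main tool is an $n$-player version of the magic square game which classical players cannot win even if each of them sees all questions but one. It also determines the patterns of classical communication that reproduce all quantum correlations.
\end{abstract}

\section{Introduction}

Reichenbach's principle \cite{reichenbach} explains a dependence between two observations by a common ancestor in the causal graph. Steudel and Ay \cite{SA} extended it to many observations. They proved that if $X_1,\ldots,X_n$ belong to a Bayesian net in which no $c+1$ of them have a common ancestor, then
\begin{equation}\label{eqSA}
\sum_{i=1}^n I(Y:X_i)\;\leq\; c\; I(Y:X_1,\ldots,X_n)
\end{equation}
for every variable $Y$ generated from the $X_i$. For a joint distribution $P$, let the \emph{ancestor number} $a(P)$ be the least $c$ for which such a net exists. Inequality (\ref{eqSA}) bounds $a(P)$ from below in terms of redundancy. Its authors noted that the criterion is only sufficient, and also that pure higher order interactions, such as parity, need only ancestors of pairs. This leaves open whether large common ancestors can be forced without redundancy, and how large they can be.\\
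The question has a second origin in physics. Fritz \cite{fritz} observed that the inference of common ancestors is a form of Bell's theorem without free choice. He found a distribution of three variables that is produced by quantum sources each reaching two of them, and that classically needs a common ancestor of all three. Much is now known about quantum networks whose distributions have no classical model in the \emph{same} network. It is natural to ask how much \emph{larger} a classical network must be in order to explain them.\\
The two questions turn out to have the same answer. It is given by the treedepth $\td(G)$ of a graph, which is the least height of a rooted forest in which the two ends of every edge of $G$ lie on a common branch.\\

\noindent{\bf Treedepth principle (informal version).}
{\em Suppose that sets of observations which are not joined by an edge of $G$ are independent. Then common ancestors of $\td(G)$ observations always suffice to explain them. For every $G$ there are observations that need such ancestors, and they can be produced by quantum sources on the edges of $G$.}\\

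\noindent The first half is elementary, and the work lies in the second. For the complete graph it says that sources reaching two variables each can imitate a common ancestor of all $n$. The precise result (Theorem \ref{thmMain}) also identifies which subsets need ancestors. It is stable in a strong sense: a model that lacks the required ancestors is at total variation distance almost $1$ from the observations. Yet the observations consist only of parity constraints, and they satisfy (\ref{eqSA}) with $c=2$.\\
Section \ref{secPatterns} introduces patterns of common ancestors and proves the upper bound. In Section \ref{secMain} we construct the extremal distribution from a game and state the main theorem. Section \ref{secApp} draws the consequences for entropic inference, for quantum networks and for classical models with communication. Earlier work is discussed further in Section \ref{secDisc}, and the longer proofs are in the appendices.

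\section{Ancestor patterns and independence graphs}\label{secPatterns}

Throughout, $X=(X_1,\ldots,X_n)$ are observed variables with finitely many values, $n\geq2$, and $X_S=(X_i)_{i\in S}$ for $S\subseteq[n]=\{1,\ldots,n\}$. Information is measured in bits. A Bayesian net containing $X$ is a finite directed acyclic graph whose nodes are random variables satisfying the local Markov condition, with the $X_i$ among the nodes. The other nodes may take values in any standard Borel spaces, and edges between observed nodes are allowed. Each node counts as its own ancestor. For a node $v$ let $\de(v)$ be the set of all $i$ such that $v$ is an ancestor of $X_i$.

\begin{Def}[ancestor pattern]$ $\\
A \emph{pattern} is a family $L$ of non-empty subsets of $[n]$ that contains all singletons and is closed under non-empty subsets. A net \emph{respects} $L$ if $\de(v)\in L\cup\{\emptyset\}$ for all nodes $v$. We write $\cC(L)$ for the set of distributions of $X$ in nets that respect $L$.
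\end{Def}

\noindent Thus $L$ lists the sets that are allowed to have a common ancestor, and $a(P)\leq c$ means that $P\in\cC(L)$ for the pattern of all sets of size at most $c$. We use the following standard normal form.

\begin{Lem}[independent sources]$ $\label{lemSources}\\
Given a net containing $X$ and a pattern $L$, let $A$ be the tuple of nodes $v$ with $\de(v)\notin L\cup\{\emptyset\}$. Then one can write
$$X_i=f_i\big(A,(Z_F)_{F\in L,\,i\in F}\big),$$
where $A$ and the \emph{sources} $Z_F$, $F\in L$, are jointly independent. In particular, the distribution of $X$ given almost any value of $A$ lies in $\cC(L)$. If the net respects $L$, then $A$ is empty.
\end{Lem}
\noindent Proof: Write each node as a measurable function of its parents and an independent noise variable. Let $Z_F$ collect the noise variables of the nodes with $\de(v)=F$. Every parent of a node of $A$ is in $A$, so $A$ is independent of the sources. Each $X_i$ is determined by $A$ and the noise variables of its other ancestors $v$, for which $i\in\de(v)\in L$. For a fixed value of $A$, the net with edges $Z_F\to X_i$ for $i\in F$ respects $L$. $\Box$

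\begin{Def}[independence graph, quantum network]$ $\\
Let $G$ be an undirected graph on $[n]$. A distribution is \emph{$G$-independent} if $X_S$ and $X_{S'}$ are independent whenever $S$ and $S'$ are disjoint and no edge joins them. It is a distribution of the \emph{quantum network $G$} if it is obtained by placing an independent bipartite quantum state on each edge, and letting $X_i$ be the result of one fixed measurement on the systems at vertex $i$.
\end{Def}

\noindent The first notion is the Markov property of a bidirected graph \cite{drton}. Distributions of the quantum network are $G$-independent, since sets that are not joined by an edge measure parts of a product state.

\begin{Def}[elimination forest]$ $\\
A \emph{branch} of a rooted forest on $[n]$ is the set of vertices on the path from some vertex to its root. The forest is an \emph{elimination forest} of $G$ if every edge of $G$ is contained in a branch. A pattern $L$ \emph{resolves} $G$ if $G$ has an elimination forest all of whose branches belong to $L$. The \emph{treedepth} $\td(G)$ is the least $c$ such that the pattern of all sets of size at most $c$ resolves $G$.
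\end{Def}

\noindent The complete graph has treedepth $n$, a star has treedepth $2$, and a path has treedepth $\lceil\log_2(n+1)\rceil$. Expanders of bounded degree have treedepth of order $n$. See \cite{sparsity} for these facts.

\begin{Prop}[sufficient ancestors]$ $\label{propUpper}\\
If $L$ resolves $G$, then every $G$-independent distribution $P$ belongs to $\cC(L)$.
\end{Prop}
\noindent Proof: Take the elimination forest, draw its roots at the top, and let $D_i$ be the set of vertices strictly below $i$. No edge of $G$ joins two different subtrees hanging directly below $i$, so the variables of these subtrees are jointly independent. The same holds for the different trees of the forest. Induction from the leaves gives
$$P(x)=\prod_{i=1}^n P(x_i\,|\,x_{D_i}).$$
So $P$ is a Bayesian net with edges $X_k\to X_i$ for $k\in D_i$. In this net $\de(X_k)$ is the branch of $k$. $\Box$

\section{Inference from parity constraints}\label{secMain}

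To prove a converse of Proposition \ref{propUpper}, we need observations for which every connected set of parties must contain one party that has access to the choices of all the others. The following game has this effect. Let $Q=\F^2\setminus\{0\}$. This set has three elements, and their sum is zero.

\begin{Def}[hypercube game]$ $\\
Let $S$ be a set of at least two players. Player $j$ receives a question $q_j\in Q$. Her answer is a multilinear form $a_j:(\F^2)^{S\setminus j}\to\F$, which is a string of $2^{|S|-1}$ bits. With $q_{-j}=(q_k)_{k\in S\setminus j}$, the players win if
\begin{equation}\label{eqWin}
\sum_{j\in S}a_j(q_{-j})=1\quad\text{in }\F .
\end{equation}
\end{Def}

\noindent In other words, each player fills one slice of a $3\times\cdots\times3$ array with bits so that every line in it has even parity. The bits in the cell where the slices meet must have odd parity. For two players this is the magic square game of Mermin and Peres \cite{mermin,peres}, after complementing the bits of one player.

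\begin{Lem}[one unseen question per player prevents winning]$ $\label{lemClassical}\\
Let $\emptyset\neq R\subseteq S$ and fix the questions outside $R$. Let the answers be functions of $q_R\in Q^R$, and suppose that for each $j\in S$ there is a $k\in R\setminus\{j\}$ such that $a_j$ does not depend on $q_k$. Then the game is lost for some $q_R$.
\end{Lem}
\noindent Proof: Sum (\ref{eqWin}) over all $q_R$. The right side gives $3^{|R|}=1$. For the term of player $j$, sum first over $q_k$. The form $a_j$ stays fixed and is linear in $q_k$, so this sum is zero. $\Box$

\begin{Lem}[strategies on a tree]$ $\label{lemQuantum}\\
Take any tree with vertex set $S$, and let each player know only her own question.
\begin{enumerate}
\item[$(i)$] With $2^{|S|}$ EPR pairs on each edge, there are Pauli measurements whose answers are, for all questions, uniformly distributed over the winning tuples.
\item[$(ii)$] With $2^{|S|}$ shared random bits on each edge, there is a strategy whose answers are, for all questions, uniformly distributed over the losing tuples.
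\end{enumerate}
\end{Lem}

\noindent The proof is in Appendix \ref{apQuantum}. In our setting nobody asks questions. The parties have to choose them, and a classical model is free to correlate the choices with its sources. We overcome this by letting each party choose one long string, from which its questions in many games are computed. Put
$$K=3^n,\qquad p=3^{-nK},\qquad \gamma=\frac{p}{2K},\qquad T=\frac{8nK(m+2)}{p},$$
where the positive integer $m$ is the length of the string.

\begin{Lem}[question functions]$ $\label{lemHash}\\
There are functions $h_i^t:\{0,1\}^m\to Q$, for $i\in[n]$ and $t\in[T]$, with the following property. For all sets $D_1,\ldots,D_n\subseteq\{0,1\}^m$ of size at most $K$ and all maps $g_i:D_i\to Q$, there are at least $K\gamma T$ indices $t$ such that $h_i^t$ agrees with $g_i$ on $D_i$ for every $i$.
\end{Lem}
\noindent Proof: Choose all values independently and uniformly. For given $(D_i,g_i)_i$, each $t$ succeeds with probability at least $p$. By Chernoff's bound, fewer than $pT/2=K\gamma T$ succeed with probability at most $e^{-pT/8}=e^{-nK(m+2)}$. There are at most $(3\cdot2^m+1)^{nK}\leq2^{nK(m+2)}$ choices of $(D_i,g_i)_i$, so a union bound finishes the proof. $\Box$

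\begin{Def}[the distribution $P_{G,m}$ and its test]$ $\label{defP}\\
Let $\cS$ be the family of sets $S\subseteq[n]$ with $|S|\geq2$ that induce a connected subgraph of $G$. Each party $i$ draws an independent uniform \emph{setting} $U_i\in\{0,1\}^m$. For every $S\in\cS$ and $t\in[T]$, the parties in $S$ play the hypercube game with questions $h_i^t(U_i)$. They use Lemma \ref{lemQuantum}$(i)$ with fresh EPR pairs on a spanning tree of the subgraph induced by $S$. The variable $X_i$ consists of $U_i$ and all answers of party $i$, and $P_{G,m}$ is the distribution of $X$.\\
An outcome \emph{passes the test} if, for every $S\in\cS$, fewer than $\gamma T$ of the $T$ games on $S$ are lost.
\end{Def}

\noindent Drawing the setting can be made part of a party's measurement, so $P_{G,m}$ is a distribution of the quantum network $G$. It is simply the uniform distribution on the outcomes in which all games are won. For fixed $n$, each $X_i$ has $O(m)$ bits.\\
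The next theorem is our criterion for the inference of common ancestors. Its hypothesis on the observed distribution involves only the test and the marginals of the settings.

\begin{Thm}[inference of ancestors from parity constraints]$ $\label{thmInfer}\\
Suppose that $L$ does not resolve $G$. Let $P\in\cC(L)$ be any distribution on the outcome space of $P_{G,m}$, and let $\kappa>0$. Let $E$ be the set of outcomes that pass the test and whose settings $u_i$ satisfy $P(U_i=u_i)\leq2^{-\kappa}$ for all $i$. Then
$$P(E)\leq 2^{\,n^2+1-\kappa/6^n}.$$
\end{Thm}

\noindent The proof is in Appendix \ref{apInfer}. Its idea is that a setting of high entropy must draw entropy from some single source $Z_{F_i}$ with $i\in F_i$. Varying these sources lets us ask the questions of Lemma \ref{lemClassical} inside the classical model. It follows that every connected set $S$ contains a party that lies in $F_i$ for all $i\in S$, and these parties form an elimination forest. We can now prove the main result.

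\begin{Thm}[characterization of sufficient ancestor patterns]$ $\label{thmMain}\\
Let $G$ be a graph on $[n]$ and let $m>2\cdot6^n(n^2+2)$. For every pattern $L$ the following are equivalent.
\begin{enumerate}
\item[$(i)$] $L$ resolves $G$.
\item[$(ii)$] Every $G$-independent distribution belongs to $\cC(L)$.
\item[$(iii)$] Every distribution of the quantum network $G$ belongs to $\cC(L)$.
\item[$(iv)$] $P_{G,m}$ belongs to $\cC(L)$.
\end{enumerate}
If they fail, then every $P\in\cC(L)$ has total variation distance at least $1-\epsilon_m$ from $P_{G,m}$, where
$$\epsilon_m=2^{\,n^2+2-m/(2\cdot6^n)}<1.$$
\end{Thm}
\noindent Proof: Proposition \ref{propUpper} gives $(i)\Rightarrow(ii)$, and $(ii)\Rightarrow(iii)\Rightarrow(iv)$ is clear. Suppose that $(i)$ fails and $P\in\cC(L)$. Take the set $E$ of Theorem \ref{thmInfer} with $\kappa=m/2$. For each $i$, fewer than $2^{m/2}$ values of $U_i$ have $P$-probability above $2^{-m/2}$. Under $P_{G,m}$ the settings are uniform and the test is always passed. Hence
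$$P_{G,m}(E)-P(E)\;\geq\;1-n2^{-m/2}-2^{\,n^2+1-m/(2\cdot6^n)}\;\geq\;1-\epsilon_m .$$
This proves the last claim, and also that $(iv)$ fails. $\Box$\\

\noindent The ancestors that we infer must also carry a positive fraction of the observed information.

\begin{Cor}[ancestor number and information of the ancestors]$ $\label{corTd}\\
For $G$ and $m$ as in Theorem \ref{thmMain},
$$a(P_{G,m})=\max\{a(P):P\text{ is $G$-independent}\}=\td(G).$$
Suppose that $G$ has an edge. In any Bayesian net containing $X\sim P_{G,m}$, the tuple $A$ of all common ancestors of at least $\td(G)$ observed variables satisfies
$$I(A:X)\;\geq\;\frac{m}{2\cdot6^n}-n^2-3 .$$
\end{Cor}
\noindent Proof: For the first claim apply Theorem \ref{thmMain} to the sets of size at most $c$. For the second let $L$ consist of the sets of size less than $\td(G)$. By Lemma \ref{lemSources}, the distribution $P_\alpha$ of $X$ given $A=\alpha$ lies in $\cC(L)$. The Bretagnolle--Huber inequality \cite[Lemma 2.6]{tsybakov} states that $1-d_{TV}(P,P')\geq\frac12\,2^{-D(P\|P')}$, where $D$ is the relative entropy in bits. Hence $D(P_\alpha\|P_{G,m})\geq-\log_2(2\epsilon_m)$. The average of the left side over $\alpha$ is $I(A:X)$. $\Box$

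\section{Structural implications}\label{secApp}

\subsection{Common ancestors that entropies do not detect}

Let $P^0_{G,m}$ be defined like $P_{G,m}$, but with the classical strategy of Lemma \ref{lemQuantum}$(ii)$. It is generated by classical sources on the edges of $G$.

\begin{Thm}[equal entropies, different ancestors]$ $\label{thmEnt}\\
For every $J\subseteq[n]$, the entropy $H(X_J)$ is the same under $P_{G,m}$ and $P^0_{G,m}$. Moreover, $P_{G,m}$ satisfies (\ref{eqSA}) with $c=2$ for every discrete $Y$. In particular, for every $n\geq 2$ there are two distributions with the same entropies on all subsets, one with ancestor number $2$ and one with ancestor number $n$.
\end{Thm}
\noindent Proof: Under both distributions the games are independent given the settings. The answers in a game on $S$ are uniform subject to one linear equation. This equation involves every player of $S$ and depends only on the settings in $S$. If one player of $S$ is not observed, the remaining answers are therefore uniform, whatever the settings. So if $X_i$ has $\ell_i$ bits, both distributions give
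$$H(X_J)=\sum_{i\in J}\ell_i-T\cdot|\{S\in\cS:S\subseteq J\}| .$$
For the second claim write $P=P_{G,m}$. Every distribution of a quantum network with bipartite sources satisfies $\E\prod_if_i(X_i)\leq\prod_i(\E f_i(X_i)^2)^{1/2}$ for all $f_i\geq0$ \cite[Theorem 2]{finner}. Let $P'$ be the distribution of $X$ given $Y=y$, and take $f_i=(P'_i/P_i)^{1/2}$, where the index denotes the marginal. The variational formula for relative entropy gives
$$\tfrac12\sum_iD(P'_i\|P_i)=\E_{P'}\log_2\prod_if_i\;\leq\; D(P'\|P)+\log_2\E_P\prod_if_i\;\leq\; D(P'\|P).$$
Averaging over $y$ yields (\ref{eqSA}) with $c=2$. For the last claim take the complete graph and use Corollary \ref{corTd}. The variables are dependent, so $a(P^0_{G,m})=2$. $\Box$\\

\noindent We add two remarks.\\
$\mathbf{(a)}$ No valid inequality for the entropies $H(X_J)$, whether linear or not, can infer a common ancestor of even three variables from $P_{G,m}$.\\
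$\mathbf{(b)}$ The example in \cite{SA} shows that a single parity constraint needs only ancestors of pairs. The same is true for the whole system of parity constraints that defines $P^0_{G,m}$. Changing its right sides from $0$ to $1$ raises the ancestor number to $\td(G)$, the largest value that the independences permit.

\subsection{Classical explanations of quantum networks}

Theorem \ref{thmMain} extends at once to quantum sources that reach more than two parties. For a pattern $M$, let $G(M)$ be the graph whose edges are the two-element sets of $M$. The quantum network $M$ has an independent quantum source for each set in $M$.

\begin{Cor}[classical simulation of a quantum network]$ $\label{corNet}\\
All distributions of the quantum network $M$ belong to $\cC(L)$ if and only if $L$ resolves $G(M)$. They all belong to $\cC(M)$ if and only if $M$ consists of the non-empty subsets of the branches of a rooted forest.
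\end{Cor}
\noindent Proof: These distributions are $G(M)$-independent, and they include those of the quantum network $G(M)$. This gives the first claim. Every set in $M$ is a clique of $G(M)$, and so lies in one branch of any elimination forest. Thus $M$ resolves $G(M)$ exactly when it has the stated form. $\Box$\\

\noindent For bipartite sources the last condition singles out the disjoint unions of stars, in agreement with \cite{fritz}.\\
\textbf{Example (small networks):} The triangle and the path on four vertices have treedepth $3$. This recovers the existence of Fritz's two basic examples. The complete graph on four vertices has a quantum distribution that cannot be explained even by four classical sources reaching three parties each. In contrast, the cycle $1,2,3,4$ has treedepth $3$, and sources on $\{1,2,4\}$ and $\{2,3,4\}$ explain all of its distributions.\\
\textbf{Example (sparse networks):} On an expander of bounded degree, each quantum source reaches two parties and each party receives a bounded number of sources. Still, every classical explanation of $P_{G,m}$ has a node that is an ancestor of a constant fraction of all parties.

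\subsection{Classical models with communication}

Now consider the usual Bell setting, in which each party receives an input from outside. In a \emph{communication pattern} \cite{JLM} the parties have global shared randomness, and each reads its own input and a prescribed set of other inputs. Call the pattern \emph{ordered} if the parties can be listed so that each reads the inputs of all earlier ones.\\
Jones, Linden and Massar \cite{JLM} studied which patterns reproduce all quantum correlations, and showed that it is necessary for every two inputs to be read by a common party. Chaves, Cavalcanti and Aolita \cite{CCA} showed that this is not sufficient. They settled all cases with three parties except the \emph{circle}, in which each party reads the input of its predecessor. The hypercube game gives the answer for all $n$.

\begin{Thm}[communication patterns that reproduce quantum correlations]$ $\label{thmComm}\\
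A communication pattern reproduces all quantum correlations if and only if it is ordered. There is a quantum correlation with three inputs per party that is not even a mixture of correlations from unordered patterns.
\end{Thm}
\noindent Proof: Suppose that $1,\ldots,n$ is a suitable order. A no-signalling correlation with inputs $q_j$ and outputs $a_j$ factorizes as $\prod_jP(a_j|a_1,\ldots,a_{j-1},q_1,\ldots,q_j)$. Using the shared randomness, each party can recompute the earlier outputs and then sample its own.\\
Next suppose that every non-empty set $S$ contains a party that reads all inputs of $S$. Removing such parties one at a time, starting from $S=[n]$, lists the parties from last to first. Hence an unordered pattern has a set $S$, necessarily with $|S|\geq2$, in which every party misses some input of $S$. Fix the shared randomness and the inputs outside $S$. Lemma \ref{lemClassical} with $R=S$ shows that, for uniform inputs, the game on $S$ is lost with probability at least $3^{-|S|}$. Quantum parties can play the games on all sets $S$ in parallel, with the same inputs, and never lose. $\Box$\\

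\noindent For the circle of three parties, the hypercube game is won with probability at most $26/27$ classically and with probability $1$ by entangled players.

\subsection{Noise}

The test tolerates a fraction $\gamma$ of lost games, and $\gamma$ does not depend on $m$. Suppose that the settings are uniform and the games are lost independently with probability at most $\gamma/2$. Then the test is passed with probability tending to $1$ as $m\to\infty$. By Theorem \ref{thmInfer}, the noisy distribution still forces a pattern that resolves $G$.\\
This tolerance decreases very fast with $n$. On the complete graph, a simpler construction gives the correct order of growth at a constant noise level.

\begin{Prop}[linear ancestor number from noisy pairs]$ $\label{propNoise}\\
Let $X_i=(U_i,(a_{ij})_{j\neq i})$ consist of $n$ bits, with $U_i$ uniform. Suppose that for all $i\neq j$ the equation $a_{ij}+a_{ji}=U_iU_j$ holds in $\F$ with probability at least $w>3/4$. Then their distribution $P$ satisfies
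$$a(P)\;\geq\;1+\frac{2}{\ln2}\Big(w-\frac34\Big)^2(n-1).$$
\end{Prop}

\noindent The proof is in Appendix \ref{apNoise}. The hypothesis is met if every pair shares a state that violates the CHSH inequality \cite{CHSH}, and each party uses one random bit as its setting towards all the others.

\section{Discussion}\label{secDisc}

We determined the patterns of common ancestors that suffice to explain all distributions with a given graph of marginal independences. Entangled pairs already realize the worst case. Thus a classical analysis of quantum data can infer ancestors as large as the independences allow, and no test based on the observed entropies will notice them.\\
The closest earlier results on quantum networks are the examples of Fritz \cite{fritz} and Renou et al.\ \cite{RGB}, and the work of Boreiri et al.\ \cite{boreiri}. The last paper shows that certain distributions on a ring remain non-classical when only the structure around two or three parties is trusted. Theorem \ref{thmMain} assumes nothing about the competing network and identifies all networks that suffice. For parties with inputs, Contreras-Tejada et al.\ \cite{contreras} obtained genuine multipartite nonlocality from bipartite sources. Quantum advantages in sampling are known against classical circuits of bounded fan-in, see \cite{grier}. Our classical models have unbounded fan-in and only their fan-out is restricted. In the other direction, Centeno et al.\ \cite{centeno} showed that perfect agreement on a random bit needs a common cause even in quantum theory. That entropies can miss Bell nonlocality was known in small scenarios \cite{chavesFritz}, and Theorem \ref{thmEnt} shows how large the error can be.\\
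Several ingredients of our proofs are old. Proposition \ref{propUpper} is a case of the ordered factorization for mixed graphs \cite{richardson}. Copying sources is the idea of the inflation technique \cite{inflation}, and the counting of boxes goes back to Erd\H{o}s \cite{erdos} and is standard in multiparty communication complexity \cite{BNS}. Lemma \ref{lemSplit} is a combinatorial form of the chain rule, as in \cite{RSV}. Entropic bounds on the dependence between settings and sources were used in \cite{freedom}. Lorian and Avron \cite{lorian} studied a different hypercube game, in which the players receive lines and must agree, and for which their quantum strategy is not perfect. They mention slices as an alternative without pursuing it.\\
Our construction is not economical. The number of bits per variable and the inverse of the tolerated noise are doubly exponential in $n$. We do not know whether the exact value $\td(G)$ is attained with polynomially many bits, or whether the value $n$ on the complete graph survives a constant level of noise.

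\appendix

\section{Proof of Lemma \ref{lemQuantum}}\label{apQuantum}

Let $S=\{1,\ldots,r\}$ and $V=(\F^2)^{\otimes r}$, a space of dimension $2^r$. Put
$$V_j=\F^2\otimes\cdots\otimes\langle q_j\rangle\otimes\cdots\otimes\F^2,\qquad \hat q=q_1\otimes\cdots\otimes q_r .$$
The subspace $V_j$ depends only on $q_j$, and $\bigcap_jV_j=\{0,\hat q\}$. The answers of player $j$ correspond bijectively to the linear forms $\chi_j$ on $V_j$, and the left side of (\ref{eqWin}) is $\sum_j\chi_j(\hat q)$. A random tuple $(\chi_j)$ is uniform subject to $\sum_j\chi_j(\hat q)=\sigma$ if and only if, for all $v_j\in V_j$,
\begin{equation}\label{eqFourier}
\E\,(-1)^{\sum_j\chi_j(v_j)}=
\begin{cases}1&\text{if all }v_j=0,\\ (-1)^\sigma&\text{if all }v_j=\hat q,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\noindent\emph{The classical strategy.} Put an independent uniform linear form $\lambda_e$ on $V$ on each edge $e$. Let $\chi_j$ be the restriction of $\sum_{e\ni j}\lambda_e$ to $V_j$. The expectation in (\ref{eqFourier}) is $1$ if $v_j=v_k$ for all edges $\{j,k\}$, and $0$ otherwise. Since the tree is connected, this is (\ref{eqFourier}) with $\sigma=0$, which proves $(ii)$.\\

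\noindent\emph{Bilinear forms.} On $\F^2$ let $b(x,y)=x_1y_1+x_1y_2+x_2y_2$ and $b^\top(x,y)=b(y,x)$. Then $b(q,q)=1$ for all $q\in Q$. Define bilinear forms on $V$ by
$$B_j=(b^\top)^{\otimes j}\otimes b^{\otimes(r-j)}\quad(0\leq j\leq r),\qquad \beta_j=B_{j-1}+B_j\quad(1\leq j\leq r).$$
The $j$-th tensor factor of $\beta_j$ is $b+b^\top$, which vanishes at $(q_j,q_j)$. Therefore
\begin{equation}\label{eqVanish}
\beta_j(v,v')=0\qquad\text{for }v,v'\in V_j .
\end{equation}
Also $\sum_j\beta_j=B_0+B_r$ and $B_r(v,v')=B_0(v',v)$. Root the tree at player $1$. For an edge $e$ let $\beta_e$ be the sum of the $\beta_j$ over all players $j$ that $e$ separates from the root. As we work over $\F$,
\begin{equation}\label{eqFlow}
\sum_{e\ni j}\beta_e=\beta_j\quad(j\neq1),\qquad\quad \sum_{e\ni1}\beta_e=\beta_1+B_0+B_r .
\end{equation}

\noindent\emph{The quantum strategy.} At each end of each edge take a Hilbert space with orthonormal basis $|u\rangle$, $u\in V$. The edge carries the state $\Phi=|V|^{-1/2}\sum_u|u\rangle|u\rangle$, which consists of $2^r$ EPR pairs. For $v\in V$ define
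$$W_e(v)|u\rangle=(-1)^{\beta_e(v,u)}|u+v\rangle .$$
These are products of Pauli operators, and direct computation gives
\begin{equation}\label{eqW}
W_e(v)W_e(v')=(-1)^{\beta_e(v,v')}W_e(v+v'),\qquad
\langle\Phi|W_e(v)\otimes W_e(v')|\Phi\rangle=\delta_{v,v'} .
\end{equation}
On the systems held by player $j$, put
$$O_j(v)=\bigotimes_{e\ni j}W_e(v)\quad(j\neq1),\qquad\quad O_1(v)=(-1)^{B_0(v,v)}\bigotimes_{e\ni1}W_e(v).$$
By (\ref{eqVanish}), (\ref{eqFlow}) and (\ref{eqW}), we have $O_j(v)O_j(v')=O_j(v+v')$ for $v,v'\in V_j$. For $j=1$ this also uses
$$B_0(v,v)+B_0(v',v')+(B_0+B_r)(v,v')=B_0(v+v',v+v').$$
So $O_j$ is a unitary representation of the additive group $V_j$. Its operators are commuting observables with values $\pm1$. Player $j$ measures them jointly and obtains the values $(-1)^{\chi_j(v)}$ for some linear form $\chi_j$ on $V_j$, which is her answer. By (\ref{eqW}),
$$\E\,(-1)^{\sum_j\chi_j(v_j)}=\Big\langle\bigotimes_jO_j(v_j)\Big\rangle=(-1)^{B_0(v_1,v_1)}\prod_{\text{edges }\{j,k\}}\delta_{v_j,v_k}.$$
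Since $B_0(\hat q,\hat q)=\prod_jb(q_j,q_j)=1$, this is (\ref{eqFourier}) with $\sigma=1$, which proves $(i)$. $\Box$

\section{Proof of Theorem \ref{thmInfer}}\label{apInfer}

A \emph{line in direction $l$} of a product of probability spaces is obtained by fixing all coordinates except the $l$-th. It carries the measure of the $l$-th factor.

\begin{Lem}[splitting a small set]$ $\label{lemSplit}\\
Let $\eta>0$, and let $\Lambda$ be a set of measure at most $\eta^d$ in a product of $d$ probability spaces. Then $\Lambda$ has a measurable partition $\Lambda_1,\ldots,\Lambda_d$ such that $\Lambda_l$ meets every line in direction $l$ in measure at most $\eta$.
\end{Lem}
\noindent Proof: Let $\psi_0$ be the indicator of $\Lambda$, and let $\psi_l$ be its integral over the first $l$ coordinates. Put $z\in\Lambda$ into $\Lambda_l$ for the least $l\geq1$ with $\psi_l(z)\leq\eta^l$. This exists because $\psi_d\leq\eta^d$. On $\Lambda_l$ we have $\psi_{l-1}\geq\eta^{l-1}$. On a line in direction $l$ that meets $\Lambda_l$, the mean of $\psi_{l-1}$ is $\psi_l\leq\eta^l$. Markov's inequality gives the claim. $\Box$\\

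\noindent We prove the contrapositive of the theorem. Let $P\in\cC(L)$ and assume that
\begin{equation}\label{eqAssume}
P(E)>2^{\,n^2+1-\kappa/6^n}.
\end{equation}
We show that $L$ resolves $G$. By Lemma \ref{lemSources}, the outcome is a function of independent sources $z=(z_F)_{F\in L}$, and $X_i$ depends only on those with $i\in F$. We regard $E$ as a set of source values. Put $\eta=2^{-\kappa/2^n}$.\\

\noindent\emph{Step 1: one source for each setting.} Let $u$ be a value with $P(U_i=u)\leq2^{-\kappa}$. The set $\{U_i=u\}$ depends on the $d\leq2^n$ sources with $i\in F$, and its measure is at most $\eta^{2^n}\leq\eta^d$. Split it by Lemma \ref{lemSplit} into parts labelled by these sets $F$. Doing this for all such $i$ and $u$ gives each point of $E$ a tuple of $n$ labels. There are at most $2^{n^2}$ tuples. So there are sets $F_i\in L$ with $i\in F_i$ such that the set $E'\subseteq E$ of points with labels $(F_1,\ldots,F_n)$ has measure at least $\delta=2^{-n^2}P(E)$. By construction,
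\begin{equation}\label{eqThin}
E'\cap\{U_i=u\}\text{ meets every line in direction $F_i$ in measure at most $\eta$, for all $i$ and $u$.}
\end{equation}
The sets $F_i$ need not be distinct. Let $\cF=\{F_1,\ldots,F_n\}$. Fix the sources outside $\cF$ at values for which the section of $E'$ still has measure at least $\delta$.\\

\noindent\emph{Step 2: a box of source values.} For each $F\in\cF$ draw three independent copies $Z_F^q$, $q\in Q$, of the source $Z_F$. For $y\in Q^{\cF}$ let $z(y)$ be the point with coordinates $Z_F^{y_F}$. These are $3^{|\cF|}\leq K$ points. We claim that with positive probability both of the following hold.
\begin{enumerate}
\item[(B1)] All points $z(y)$ lie in $E'$.
\item[(B2)] For all $i,y,y'$: if $y_{F_i}\neq y'_{F_i}$, then $U_i(z(y))\neq U_i(z(y'))$.
\end{enumerate}
If an event has probability $\pi$, then by Jensen's inequality it holds simultaneously for three independent copies of one coordinate with probability at least $\pi^3$. Applying this once for each $F\in\cF$ shows that (B1) has probability at least $\delta^{3^{|\cF|}}\geq\delta^K$.\\
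Next fix $i,y,y'$ with $y_{F_i}\neq y'_{F_i}$. Condition on all copies except the copy of $Z_{F_i}$ used in $z(y)$. This fixes $u=U_i(z(y'))$, while $z(y)$ runs over a line in direction $F_i$. By (\ref{eqThin}), the probability that $z(y)\in E'$ and $U_i(z(y))=u$ is at most $\eta$. Hence the probability that (B1) holds and (B2) fails is at most $nK^2\eta$. By (\ref{eqAssume}),
$$\delta^K>2^K\,2^{-\kappa K/6^n}=2^K\eta\geq nK^2\eta,$$
since $2^{3^n}\geq n9^n$ for $n\geq2$. This proves the claim. Fix copies for which (B1) and (B2) hold.\\

\noindent\emph{Step 3: every $S\in\cS$ contains a party $r(S)$ with $r(S)\in F_i$ for all $i\in S$.} Suppose that this fails for $S$. Let $R\subseteq S$ contain exactly one index for each of the distinct sets among the $F_i$, $i\in S$. Then for every $j\in S$ there is a $k\in R$ with $j\notin F_k$. We have $k\neq j$ because $j\in F_j$.\\
Let $D_i=\{U_i(z(y)):y\in Q^{\cF}\}$, a set of at most $K$ strings. For $i\in R$ define $g_i:D_i\to Q$ by
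$$g_i\big(U_i(z(y))\big)=y_{F_i},$$
which is well defined by (B2). For $i\notin R$ let $g_i$ be constant. By Lemma \ref{lemHash}, there are at least $K\gamma T$ indices $t$ for which $h_i^t=g_i$ on $D_i$ for all $i$.\\
Fix all coordinates of $y$ other than $y_{F_k}$, $k\in R$. As these $F_k$ are distinct, the remaining points are indexed by $q_R\in Q^R$, where $q_k=y_{F_k}$. Let $t$ be one of the indices above, and consider game number $t$ on $S$ at these points. The question of $k\in R$ is $q_k$, and the other questions are fixed. The answer of $j$ is part of $X_j$, so it does not depend on $q_k$ if $j\notin F_k$. By Lemma \ref{lemClassical}, the game is lost at one of the points.\\
There are at least $K\gamma T$ such indices and at most $K$ points. So at some point at least $\gamma T$ of the games on $S$ are lost. This point fails the test, contrary to (B1).\\

\noindent\emph{Step 4: the forest.} For a singleton put $r(\{i\})=i$. For each connected component $S$ of $G$, make $r(S)$ a root. Below it attach the trees constructed in the same way from the components of the subgraph induced by $S\setminus\{r(S)\}$. The two ends of an edge of $G$ stay in the same component until one of them is removed, and the other is then placed below it. So this is an elimination forest. Every vertex on the branch of $i$ equals $r(S)$ for some $S$ containing $i$, and thus lies in $F_i$. Hence the branch is a subset of $F_i\in L$, and $L$ resolves $G$. $\Box$

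\section{Proof of Proposition \ref{propNoise}}\label{apNoise}

Let $c=a(P)$, and take independent sources $Z_F$ with $|F|\leq c$ as in Lemma \ref{lemSources}. Let $Z_{ij}$ be the tuple of sources with $i,j\in F$, and put
$$\alpha_{ij}=\big|\,\E[(-1)^{U_i}\,|\,Z_{ij}]\,\big| .$$
Given $Z_{ij}$, the variables $X_i$ and $X_j$ are independent. By the CHSH inequality, the conditional probabilities of violating $a_{ij}+a_{ji}=U_iU_j$, given $Z_{ij}$ and each of the four values of $(U_i,U_j)$, sum to at least $1$. (Responses to settings of probability zero are defined arbitrarily.) Given $Z_{ij}$, each of the four values has probability at least
$$\tfrac14(1-\alpha_{ij})(1-\alpha_{ji})\geq\tfrac14(1-\alpha_{ij}-\alpha_{ji}).$$
Therefore $1-w\geq\frac14(1-\E\alpha_{ij}-\E\alpha_{ji})$. So the average of $\E\alpha_{ij}$ over ordered pairs is at least $2(w-\frac34)$. Pinsker's inequality gives $I(U_i:Z_{ij})\geq\E\alpha_{ij}^2/(2\ln2)$. By convexity, the average of $I(U_i:Z_{ij})$ is at least $\frac{2}{\ln2}(w-\frac34)^2$.\\
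For an upper bound we use \cite[Proposition 6]{SA}: if $O_j$ are subsets of a family $Z$ of independent variables and no variable lies in more than $d$ of them, then $\sum_jI(Y:O_j)\leq d\,I(Y:Z)$. For fixed $i$, each source occurs in at most $c-1$ of the tuples $Z_{ij}$. Hence
$$\sum_{j\neq i}I(U_i:Z_{ij})\leq(c-1)H(U_i)=c-1 .$$
The average is thus at most $(c-1)/(n-1)$, and the proposition follows. $\Box$

\begin{thebibliography}{99}

\bibitem{reichenbach}
H.~Reichenbach, {\em The Direction of Time}. University of California Press, 1956.

\bibitem{SA}
B.~Steudel and N.~Ay, ``Information-theoretic inference of common ancestors,'' {\em Entropy}, vol.~17, pp.~2304--2327, 2015. Numbering refers to the arXiv version of October 2010.

\bibitem{fritz}
T.~Fritz, ``Beyond Bell's theorem: correlation scenarios,'' {\em New J. Phys.}, vol.~14, 103001, 2012.

\bibitem{drton}
M.~Drton and T.~S. Richardson, ``Binary models for marginal independence,'' {\em J. R. Stat. Soc. B}, vol.~70, pp.~287--309, 2008.

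\bibitem{sparsity}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez, {\em Sparsity: Graphs, Structures, and Algorithms}. Springer, 2012.

\bibitem{mermin}
N.~D. Mermin, ``Simple unified form for the major no-hidden-variables theorems,'' {\em Phys. Rev. Lett.}, vol.~65, pp.~3373--3376, 1990.

\bibitem{peres}
A.~Peres, ``Incompatible results of quantum measurements,'' {\em Phys. Lett. A}, vol.~151, pp.~107--108, 1990.

\bibitem{tsybakov}
A.~B. Tsybakov, {\em Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{finner}
M.-O. Renou, Y.~Wang, S.~Boreiri, S.~Beigi, N.~Gisin, and N.~Brunner, ``Limits on correlations in networks for quantum and no-signaling resources,'' {\em Phys. Rev. Lett.}, vol.~123, 070403, 2019.

\bibitem{JLM}
N.~S. Jones, N.~Linden, and S.~Massar, ``Extent of multiparticle quantum nonlocality,'' {\em Phys. Rev. A}, vol.~71, 042329, 2005.

\bibitem{CCA}
R.~Chaves, D.~Cavalcanti, and L.~Aolita, ``Causal hierarchy of multipartite Bell nonlocality,'' {\em Quantum}, vol.~1, 23, 2017.

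\bibitem{CHSH}
J.~F. Clauser, M.~A. Horne, A.~Shimony, and R.~A. Holt, ``Proposed experiment to test local hidden-variable theories,'' {\em Phys. Rev. Lett.}, vol.~23, pp.~880--884, 1969.

\bibitem{RGB}
M.-O. Renou, E.~B\"aumer, S.~Boreiri, N.~Brunner, N.~Gisin, and S.~Beigi, ``Genuine quantum nonlocality in the triangle network,'' {\em Phys. Rev. Lett.}, vol.~123, 140401, 2019.

\bibitem{boreiri}
S.~Boreiri, T.~Kriv\'achy, P.~Sekatski, A.~Girardin, and N.~Brunner, ``Topologically robust quantum network nonlocality,'' {\em Phys. Rev. Lett.}, vol.~134, 010202, 2025.

\bibitem{contreras}
P.~Contreras-Tejada, C.~Palazuelos, and J.~I. de Vicente, ``Genuine multipartite nonlocality is intrinsic to quantum networks,'' {\em Phys. Rev. Lett.}, vol.~126, 040501, 2021.

\bibitem{grier}
D.~Grier, D.~M. Kane, J.~Morris, A.~Ostuni, and K.~Wu, ``Quantum advantage from sampling shallow circuits: beyond hardness of marginals,'' {\em arXiv:2510.07808}, 2025.

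\bibitem{centeno}
D.~Centeno, A.~Coquet, M.~Ciudad Ala\~n\'on, L.~Tendick, M.-O. Renou, and E.~Wolfe, ``Coordination requires a common cause in quantum theory,'' {\em arXiv:2605.03120}, 2026.

\bibitem{chavesFritz}
R.~Chaves and T.~Fritz, ``Entropic approach to local realism and noncontextuality,'' {\em Phys. Rev. A}, vol.~85, 032113, 2012.

\bibitem{richardson}
T.~Richardson, ``Markov properties for acyclic directed mixed graphs,'' {\em Scand. J. Stat.}, vol.~30, pp.~145--157, 2003.

\bibitem{inflation}
E.~Wolfe, R.~W. Spekkens, and T.~Fritz, ``The inflation technique for causal inference with latent variables,'' {\em J. Causal Inference}, vol.~7, 20170020, 2019.

\bibitem{erdos}
P.~Erd\H{o}s, ``On extremal problems of graphs and generalized graphs,'' {\em Israel J. Math.}, vol.~2, pp.~183--190, 1964.

\bibitem{BNS}
L.~Babai, N.~Nisan, and M.~Szegedy, ``Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs,'' {\em J. Comput. Syst. Sci.}, vol.~45, pp.~204--232, 1992.

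\bibitem{RSV}
A.~Romashchenko, A.~Shen, and N.~Vereshchagin, ``Combinatorial interpretation of Kolmogorov complexity,'' {\em Theor. Comput. Sci.}, vol.~271, pp.~111--123, 2002.

\bibitem{freedom}
R.~Chaves et al., ``Causal networks and freedom of choice in Bell's theorem,'' {\em PRX Quantum}, vol.~2, 040323, 2021.

\bibitem{lorian}
I.~Lorian and J.~E. Avron, ``The Mermin-Peres magic square game with three or more players,'' {\em arXiv:2610.06534}, 2026.

\end{thebibliography}

\end{document}
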